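\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\m{\mathbb{M}}
\def\r{\mathbb{R}}
\def\mm{\mathbb{M}\times\mathbb{R}}
\def\H{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{no}{Remark}

\begin{document}

\begin{center}
\rule{14cm}{1.5pt}\\[5mm]
{\Large\bf A short proof of the comparison principle\\[3mm] for geometric barriers in $\m^n\times\r$.}\\[3mm]
\rule{14cm}{1.5pt}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
G\'alvez and Lozano showed that when a graph is transplanted from $\m_1\times\r$ to $\m_2\times\r$, the change in its principal curvatures and in its mean curvature is governed by the sectional and Ricci curvatures of the factors. We deduce both results from the monotonicity of one scalar function, whose derivative is computed by completing a square. As an application, we simplify the proof of their existence and uniqueness theorem for graphs of constant mean curvature and remove its lower curvature bound.
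\end{abstract}

\section{Introduction.}

The purpose of this note is to give a direct proof of the main result of G\'alvez and Lozano \cite{GL}. They take two graphs, in $\m_1\times\r$ and $\m_2\times\r$, whose heights are the same nondecreasing function of the distance to a point or to a hypersurface. They then compare the second fundamental forms \cite[Theorem 1]{GL} and the mean curvatures \cite[Theorem 2]{GL} of these graphs.

In substance these are the Hessian and Laplacian comparison theorems for distance functions (see \cite{GW}), so we shall quote no comparison theorem. The proof in \cite{GL} transplants Jacobi fields by means of parallel frames and relies on the minimizing property of the index form \cite{Wa}. The other usual route is through comparison theorems for the Riccati equation, due to Eschenburg \cite{Es} and to Eschenburg and Heintze \cite{EH}.

The most elementary version of that route known to us, and the closest to this note, is Petersen's \cite[Section 6.4]{Pe}, recently worked out in detail by Mantegazza and Oronzio \cite{MO}. If $A$ is the Hessian of the distance function $t$, it consists of four steps:
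\begin{enumerate}
\item a Riccati inequality for $\langle AE,E\rangle$, with $E$ a parallel unit field;
\item the opposite inequality for $\langle J',J\rangle/|J|^2$, with $J$ a Jacobi field;
\item the expansion $1/t+o(1)$ of both functions at a pole;
\item a comparison principle for Riccati inequalities with singular initial values.
\end{enumerate}
We keep the first step and the choice of fields. The other three steps are replaced by the formula
$$
\big(\langle J',J\rangle-a|J|^2\big)'=|J'-aJ|^2-(a'+a^2+K)\,|J|^2,
$$
where $J$ lives in $\m_1$, $K$ is the corresponding radial curvature, and the function $a$ is read off in $\m_2$. Since we never divide by $|J|^2$, the function on the left tends to zero at a pole, and the crude bound $a=O(1/t)$ is all that is needed there. The same formula covers points and hypersurfaces, sectional and Ricci curvature, and manifolds of different dimensions. It is a vector form of Picone's identity \cite{Pi}, and the same completion of a square underlies the index lemma. Our contribution is only to apply it directly across the two manifolds, so that no comparison lemma has to be proved beforehand.

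In Section \ref{s2} we set up the notation and compute the curvatures of the graphs (Lemma \ref{l1}). Section \ref{s3} contains the monotonicity (Lemma \ref{l2}) and the two comparison results (Theorems \ref{t1} and \ref{t2}), and completes the proof of the main result. In Section \ref{s4} we use Lemma \ref{l2} to simplify and strengthen the longest application in \cite{GL} (Theorem \ref{t3}).

\section{The curvatures of the graph.}\label{s2}

Let $\m$ be a Riemannian manifold of dimension $n\geq2$, and $\H$ a manifold of dimension $n-1$. Let $i:\H\to\m$ be either constant or an immersion, and $\xi$ a unit field along $i$, orthogonal to the image of $di$. As in \cite{GL}, we suppose that
$$
\varphi(x,t)=\exp_{i(x)}(t\,\xi(x))
$$
is smooth on $\H\times\bar I$ and is a diffeomorphism from $\H\times I$ onto its image, for an open interval $I\supseteq(0,t_0]$. We fix $x_0\in\H$ and write $\gamma(t)=\varphi(x_0,t)$. A prime denotes differentiation along $\gamma$, and a plane is called {\it radial} if it contains $\gamma'$.

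By the Gauss lemma, the unit geodesic field $T=\partial_t$ is the gradient of $t$. Hence $AX=\nabla_XT$ defines a symmetric operator on $T^\perp$. Since $\nabla_TT=0$ and $[X,T]=AX-X'$, the definition of the curvature tensor gives, for $X\perp T$,
\begin{equation}\label{ric}
R(X,T)T=-(AX)'-A[X,T]=-A'X-A^2X.
\end{equation}

Every vector orthogonal to $\gamma'(t_0)$ is the value at $t_0$ of a coordinate field $J(t)=d\varphi_{(x_0,t)}(v,0)$, with $v\in T_{x_0}\H$. This field is smooth on $[0,t_0]$, is orthogonal to $T$ and commutes with $T$. Therefore
\begin{equation}\label{jac}
J'=AJ,\qquad J''=A'J+A^2J=-R(J,T)T.
\end{equation}

At $t=0$ we only need the following.
\begin{enumerate}
\item[(P)] If $i$ is constant, then $J(0)=0$ and $tA$ is bounded. Indeed, $tT=\sum y_k\partial_{y_k}$ in normal coordinates at $\gamma(0)$, so $tT$ is smooth there, and $tAX=\nabla_X(tT)$ for $X\perp T$.
\item[(H)] If $i$ is an immersion, then $d\varphi$ is invertible at $(x_0,0)$. So $A$ extends smoothly to $t=0$, and $\langle A(0)v,v\rangle=-II_\H(v,v)$, where $II_\H$ is the second fundamental form of $i$ with respect to $\xi$.
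\end{enumerate}

Now consider the graph $\psi(x,t)=(\varphi(x,t),f(t))$ in $\mm$. Denote by $h$ the coordinate of $\r$, and put $\omega=f'/\sqrt{1+f'^2}$. The upward unit normal is $N=-\omega T+\sqrt{1-\omega^2}\,\partial_h$, and its coefficients depend only on $t$. Differentiating with the connection $\overline\nabla$ of the product, we get
$$
-\overline\nabla_XN=\omega AX\quad\text{for }X\in T^\perp\subset T\m,\qquad
-\overline\nabla_{T+f'\partial_h}N=\omega'\,(T+f'\partial_h).
$$
This proves

\begin{lem}\label{l1}
The graph has the principal curvature $k_n=\omega'$ in the direction $T+f'\partial_h$. On the orthogonal directions its second fundamental form is $II(X,X)=\omega\langle AX,X\rangle$. Its mean curvature is given by $nH=\omega'+\omega\tr A$.
\end{lem}

\section{The comparison results.}\label{s3}

Both results come from the following lower bound for $A$.

\begin{lem}\label{l2}
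Let $a$ be a smooth function on $(0,t_0]$ such that $a'+a^2+K\leq0$ for every radial sectional curvature $K$ at $\gamma(t)$. Suppose that either
\begin{enumerate}
\item $i$ is constant and $ta$ is bounded, or
\item $i$ is an immersion, $a$ is continuous at $0$, and $A(0)\geq a(0)\,\mathrm{Id}$.
\end{enumerate}
Then $A(t_0)\geq a(t_0)\,\mathrm{Id}$. In case 2, a strict inequality at $0$ gives a strict inequality at $t_0$.
\end{lem}

\begin{proof}
Given $V\neq0$ orthogonal to $\gamma'(t_0)$, take the coordinate field $J$ with $J(t_0)=V$, and set
$$
F=\langle J',J\rangle-a|J|^2=\langle AJ,J\rangle-a|J|^2.
$$
Let $K$ be the curvature of the plane spanned by $J$ and $\gamma'$. By (\ref{jac}),
\begin{align*}
F'&=|J'|^2-K|J|^2-2a\langle J',J\rangle-a'|J|^2\\
&=|J'-aJ|^2-(a'+a^2+K)|J|^2\ \geq\ 0.
\end{align*}
In case 1 we have $|J|=O(t)$ and $|J'|=O(1)$, so $F\to0$ as $t\to0$. In case 2 we have $F(0)\geq0$, and $F(0)>0$ under the strict hypothesis. Hence $F(t_0)=\langle AV,V\rangle-a(t_0)|V|^2$ is nonnegative, and positive under the strict hypothesis.
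\end{proof}

Consider now two sets of data $(\m_j,\H_j,i_j,\xi_j)$, $j=1,2$, as in Section \ref{s2}. Choose points $x_j\in\H_j$, and let $\gamma_j(t)=\varphi_j(x_j,t)$, $0\leq t\leq t_0$. Let $\psi_j=(\varphi_j,f)$ be the graphs of one and the same function $f(t)$, with $f'\geq0$. They share the function $\omega\geq0$ and the principal curvature $k_n=\omega'$. In \cite{GL} it is also assumed that $\dim\m_1\leq\dim\m_2$ and that $x_2$ is the image of $x_1$ under an immersion $\H_1\to\H_2$. We need neither assumption.

\begin{teo}\label{t1}
Suppose that, for each $t\in[0,t_0]$, no radial sectional curvature of $\m_1$ at $\gamma_1(t)$ exceeds any radial sectional curvature of $\m_2$ at $\gamma_2(t)$. Suppose also that either
\begin{enumerate}
\item both maps $i_j$ are constant, or
\item both are immersions, and $II_{\H_1}(v,v)\leq II_{\H_2}(w,w)$ for all unit tangent vectors $v$ at $x_1$ and $w$ at $x_2$.
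\end{enumerate}
Then the second fundamental forms of the graphs at $\psi_j(x_j,t_0)$ satisfy
$$
II_1(V,V)\geq II_2(W,W)
$$
whenever $V\perp\gamma_1'(t_0)$, $W\perp\gamma_2'(t_0)$ and $|V|=|W|$. Thus, apart from the common value $k_n$, each principal curvature of $\psi_1$ is at least as large as each principal curvature of $\psi_2$.
\end{teo}

\begin{proof}
We may take $|V|=|W|=1$. Let $E$ be the parallel field along $\gamma_2$ with $E(t_0)=W$, and put $a=\langle A_2E,E\rangle$. Let $K_2$ be the curvature of the plane spanned by $E$ and $\gamma_2'$. By (\ref{ric}) and the Cauchy--Schwarz inequality,
$$
a'=-|A_2E|^2-K_2\leq-a^2-K_2.
$$
Hence $a'+a^2+K\leq0$ for every radial curvature $K$ of $\m_1$. In case 1, $ta$ is bounded by (P). In case 2, $A_1(0)\geq a(0)\,\mathrm{Id}$ by (H). So Lemma \ref{l2}, applied in $\m_1$, gives
$$
\langle A_1V,V\rangle\geq a(t_0)=\langle A_2W,W\rangle .
$$
Multiply by $\omega(t_0)\geq0$ and use Lemma \ref{l1}.
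\end{proof}

For the mean curvature it is enough to change the function $a$. We write $Ric^j$ for the average of the radial sectional curvatures of $\m_j$, that is, for the normalized Ricci curvature in the direction $\gamma_j'$.

\begin{teo}\label{t2}
Suppose that $\dim\m_1=\dim\m_2=n$, that the metric of $\m_1$ in the parameters $(x,t)$ is $dt^2+G(t)g_0$ for some metric $g_0$ on $\H_1$, and that $Ric^1\leq Ric^2$ on $[0,t_0]$. Suppose also that either
\begin{enumerate}
\item both maps $i_j$ are constant, or
\item both are immersions, with mean curvatures $H_{\H_1}(x_1)\leq H_{\H_2}(x_2)$.
\end{enumerate}
Then the mean curvatures of the graphs at $\psi_j(x_j,t_0)$ satisfy $H_1\geq H_2$.
\end{teo}

\begin{proof}
The form of the metric gives $A_1=\frac{G'}{2G}\,\mathrm{Id}$. So, by (\ref{ric}), every radial curvature of $\m_1$ equals $Ric^1$. Put $a=\tr A_2/(n-1)$. Taking the trace in (\ref{ric}) and using the Cauchy--Schwarz inequality,
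$$
a'=-\frac{\tr A_2^2}{n-1}-Ric^2\leq-a^2-Ric^1.
$$
In case 1, $ta$ is bounded by (P). In case 2,
$$
A_1(0)=-H_{\H_1}(x_1)\,\mathrm{Id}\geq-H_{\H_2}(x_2)\,\mathrm{Id}=a(0)\,\mathrm{Id}.
$$
So Lemma \ref{l2} gives $\tr A_1\geq\tr A_2$ at $t_0$, and Lemma \ref{l1} gives $H_1\geq H_2$.
\end{proof}

\begin{no}
The last sentence of \cite[Theorem 1]{GL} does not explicitly set $k_n$ aside, but it has to be read in that way. For instance, the Euclidean cone $f(t)=t$, compared with itself, has the distinct principal curvatures $0$ and $1/(\sqrt2\,t)$. When the dimensions agree, Theorem \ref{t1} does compare the complete lists of principal curvatures term by term, once they are arranged in increasing order.
\end{no}

\section{Barriers for constant mean curvature in $\m^n\times\r$.}\label{s4}

The applications in \cite{GL} rest on Theorems \ref{t1} and \ref{t2}. Only one of them, \cite[Theorem 6]{GL}, has a long proof. It extends results of \cite{NSST} and \cite{BE} on $\mathbb{H}^n\times\r$ to Hadamard manifolds with curvature between $-c^2$ and $-1$, for boundaries with principal curvatures greater than $c\geq1$. The lower curvature bound serves to enclose the boundary in tangent balls, by a mountain pass argument.

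Lemma \ref{l2} lets us use the distance to the boundary instead, and then neither that argument nor the lower bound is needed. The remaining tools are known: boundary barriers built from the distance function \cite{Se}, a gradient estimate as in \cite{Sp}, and the flux argument of \cite{NSST}.

\begin{teo}\label{t3}
Let $\m^n$ be a Hadamard manifold with sectional curvature at most $-1$. Let $\Omega\subset\m^n$ be a bounded domain whose smooth boundary $\Gamma$ has principal curvatures greater than $1$ for the inner normal. Then, for each $H_0\in[0,\frac{n-1}{n}]$, there is a smooth function $u$ on $\overline\Omega$, vanishing on $\Gamma$, whose graph has constant mean curvature $H_0$.

Furthermore, the graphs of $u$ and $-u$ are the only compact immersed hypersurfaces of $\m^n\times\r$ with boundary $\Gamma\times\{0\}$ and constant mean curvature $H_0$.
\end{teo}

\begin{proof}
A geodesic segment in $\overline\Omega$ with endpoints in $\Omega$ cannot touch the strictly convex $\Gamma$. So the set of points joined to a given point of $\Omega$ by a segment in $\Omega$ is open and closed in $\Omega$. Hence $\Omega$ is convex and $\Gamma$ is connected. As for any smooth convex body in a Hadamard manifold, the outer normal exponential map is a diffeomorphism from $\Gamma\times[0,\infty)$ onto $\m^n\setminus\Omega$ (see \cite{BO}).

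Let $t$ be the signed distance to $\Gamma$, positive outside $\Omega$, and let $\rho$ be the distance to a point $o\notin\overline\Omega$. Apply Lemma \ref{l2} with $a=\coth$ to $\rho$, and its strict form with $a=1$ to $t$. By continuity near $\Gamma$, there is a small $\delta>0$ such that
\begin{equation}\label{lap}
\Delta\rho>n-1\ \text{ on }\m^n\setminus\{o\},\qquad \Delta t>n-1\ \text{ on }\{t\geq-\delta\}.
\end{equation}

{\it Existence.} Put $Qu=\mathrm{div}\big(\nabla u/\sqrt{1+|\nabla u|^2}\big)$. Let $u$ solve $Qu=-nH$ with $u=0$ on $\Gamma$, for some constant $H\in[0,H_0]$. The maximum principle gives $u\geq0$. For $\tau=\rho$ or $\tau=t$ we have
$$
Q(-L\tau)=-\frac{L}{\sqrt{1+L^2}}\,\Delta\tau .
$$
By (\ref{lap}), for large $L$ this is less than $-(n-1)\leq-nH$, on $\overline\Omega$ and on the collar $\{-\delta\leq t\leq0\}$ respectively. Hence $u\leq L(\max_\Gamma\rho-\rho)$ on $\overline\Omega$ and then, with a larger $L$, $u\leq-Lt$ on the collar. This bounds $u$ on $\overline\Omega$ and $|\nabla u|$ on $\Gamma$, independently of $H$.

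On the graph $S$ of $u$, the function $\nu=\langle N,\partial_h\rangle=(1+|\nabla u|^2)^{-1/2}$ satisfies the standard relations
$$
\Delta_Sh=-nH\nu,\qquad|\nabla^Sh|^2=1-\nu^2,\qquad\Delta_S\nu=-(|II|^2+\mathrm{ric}(N,N))\,\nu\leq k\nu .
$$
Here $-k$ is a lower bound on $\overline\Omega\times\r$ for the Ricci tensor $\mathrm{ric}$ of the product. At an interior maximum of $Ch-\log\nu$, with $C>0$, we have $\nabla^S\nu=C\nu\nabla^Sh$, and so
$$
0\geq\Delta_S(Ch-\log\nu)\geq-C(n-1)-k+C^2(1-\nu^2).
$$
For a fixed large $C$ this forces $\nu^2\geq1/2$ at that point. Together with the boundary estimate, this bounds $|\nabla u|$ on $\overline\Omega$.

The $C^1$ bound gives a $C^{2,\alpha}$ bound, by the global H\"older gradient estimate and the Schauder estimate \cite[Theorems 13.7 and 6.6]{GT}. The linearization of $Q$ has no term of order zero, so it is invertible for zero boundary data. The continuity method in $H$, starting from $u=0$, now yields a solution $u$ for $H=H_0$.

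{\it Uniqueness.} Let $\Sigma$ be a hypersurface as in the statement. We regard $t$, $\rho$ and $u$ as functions independent of $h$. At an interior maximum on $\Sigma$ of $\tau=\rho$, or of $\tau=t$ with $t\geq0$, the normal of $\Sigma$ would be $\pm\nabla\tau$. Then (\ref{lap}) would give
$$
0\geq\Delta_\Sigma\tau\geq\Delta\tau-nH_0>0 .
$$
So $\Sigma$ has no closed component, hence is connected, and its interior lies in $\Omega\times\r$.

Wherever $\Sigma$ is locally the graph of a function $v$, we have $Q(\pm v)\geq-nH_0=Qu$. In particular this holds near an interior maximum of $\pm h-u$. By the strong maximum principle, either $h\equiv u$ on $\Sigma$, or $h\equiv-u$ on $\Sigma$, or $|h|<u$ in the interior of $\Sigma$. In the first two cases the projection $\Sigma\to\overline\Omega$ is a covering with one sheet over $\Gamma$, so $\Sigma$ is the graph of $\pm u$.

In the third case $u\not\equiv0$, so $H_0>0$ and $\Sigma$ is oriented by its mean curvature vector. Since $|h|\leq u$, the inner conormal $\eta$ of $\Sigma$ is nowhere vertical, and near its boundary $\Sigma$ is the graph of a function $v$. Hopf's boundary lemma, applied to $u-v$ and $u+v$, gives $|\nabla v|<|\nabla u|$ on $\Gamma$. Therefore
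$$
\Big|\int_\Gamma\langle\eta,\partial_h\rangle\Big|<\int_\Gamma\frac{|\nabla u|}{\sqrt{1+|\nabla u|^2}}=-\int_\Omega Qu=nH_0\,\mathrm{vol}(\Omega).
$$
But the left-hand side equals $|\int_\Sigma\Delta_\Sigma h|=nH_0\,|\int_\Sigma\langle N,\partial_h\rangle|$. The last integral is that of the pull-back of the volume form of $\m^n$, which is exact, so by Stokes' theorem it equals $\pm\mathrm{vol}(\Omega)$. This contradiction ends the proof.
\end{proof}

\end{document}
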